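\documentclass{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\SN}{sn} \DeclareMathOperator{\DN}{dn}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Quantitative classification and stability of singular traveling wave solutions to Sinh-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All but one of the families in Liu's classification of traveling waves of Sinh-Gordon equation have logarithmic singularities. We turn the classification of these singular waves into a theorem about the solutions around them. If all singularities of the initial data have the same sign, the solution exists for all time, whatever the size of the data and the number of singularities. For each wave with singularities of one sign we construct a conserved sum of squares, called the defect. It vanishes only on the translates of that wave, and it bounds the distance from a solution to the modulated wave at all times. As a consequence, a singular traveling wave is nonlinearly stable under localized perturbations if and only if its singularities have one sign. For every other singular wave, arbitrarily small perturbations make two singular lines collide within logarithmic time.
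\end{abstract}

\section{Introduction}

For many nonlinear evolution equations, every traveling wave profile is known explicitly. When the profiles are singular, such a list leaves basic questions open. Can the pieces between the singularities be joined in more than one way? Does a solution starting near a listed wave exist for all time? Does it remain near that wave? We answer these questions for Sinh-Gordon equation
\begin{equation}\label{sg}
u_{xt}=\alpha\sinh u,\qquad \alpha\neq0 .
\end{equation}
Replacing $t$ by $\alpha t$, we take $\alpha=1$. The substitution $u=-\ln\psi^2$ gives
\begin{equation}\label{bil}
\psi_x\psi_t-\psi\psi_{xt}=\tfrac14(1-\psi^4),
\end{equation}
which is invariant under $\psi\to-\psi$ and $\psi\to1/\psi$. The following definitions say what a solution does at a singularity.

\textbf{Definition 1}: A \emph{resolved solution} is a $C^\infty$ map $\psi$ into the circle $\R\cup\{\infty\}$ such that $\psi$ satisfies Eq.\eqref{bil} where $\psi$ is finite, and $1/\psi$ satisfies it where $1/\psi$ is finite.

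\textbf{Definition 2}: Zeros of $\psi$ ($u=+\infty$) are positive singularities, and poles of $\psi$ ($u=-\infty$) are negative singularities. A resolved solution without poles is called \emph{one-signed}. Solutions without zeros reduce to this case by $\psi\to1/\psi$.

Liu \cite{liu} classified the traveling waves of Eq.\eqref{sg} obtained by direct integration, which he called atom solutions, and showed that they include the solutions of Fu \emph{et al} \cite{fu}. He named the singular periodic ones formal-periodic, and regarded them as not realizable, since a trajectory of the profile equation cannot cross a singularity. Later work on stability concerns the bounded family \cite{nat,sun,lon}. In particular, Sun and Deconinck \cite{sun} used higher conserved quantities to prove that bounded waves are orbitally stable under subharmonic perturbations.

Singular solutions have a separate history. For Liouville equation they were studied by Jorjadze, Pogrebkov and Polivanov \cite{jpp}, and our variables $\psi,T,S$ below are the analogues of those used in Liouville theory. Inverse scattering with finitely many singularities was developed in \cite{pog,app}. The explicit multi-soliton solutions show that singularities of equal sign repel, while those of opposite sign attract \cite{pog,pog2}. Periodic chains of singularities also describe spiky strings \cite{jev}. To our knowledge, no nonlinear stability theorem is available for any singular wave of Eq.\eqref{sg}. The usual energy diverges at each singularity, and the singularities move when the wave is perturbed.

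Our main results are Theorems 3 and 4. Theorem 3 is a quantitative form of the classification: it describes all one-signed solutions of finite defect, and traveling waves are the case of zero defect. Theorem 4 decides the stability of every singular wave in Liu's list, at every speed. For periodic waves, stability is understood up to a modulation of the phase, as in the recent work of Bukieda and de Rijk on smooth KdV waves \cite{buk}. Our dichotomy resembles the spectral one between subluminal rotational and librational sine-Gordon waves \cite{jon}.

Section 2 classifies the traveling waves among resolved solutions. Section 3 solves the Cauchy problem. Section 4 represents a general solution in terms of a wave and proves Theorem 3. Section 5 proves the stability dichotomy, and Section 6 concludes.

\section{Classification of traveling wave resolved solutions to Sinh-Gordon equation}

Let $\psi$ be a finite resolved solution, and put $p=\psi_x$, $q=\psi_t$, $\chi=\psi_{xt}$. Eq.\eqref{bil} reads
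\begin{equation}\label{con}
pq-\psi\chi+\tfrac14\psi^4=\tfrac14 .
\end{equation}
Thus $pq=1/4$ at each zero of $\psi$, and the zeros form smooth curves. Differentiation of Eq.\eqref{con} gives $q\psi_{xx}=\psi(\chi_x-\psi^2p)$. Hence $T=\psi_{xx}/\psi$ is smooth across the zeros, and $\chi_x=\psi^2p+Tq$. Comparing this with $\chi_x=(T\psi)_t$, we get $T_t=\psi p$. The same argument applies to $S=\psi_{tt}/\psi$. So $z=(\psi,p,q,\chi)$, $T$ and $S$ satisfy the polynomial system
\begin{equation}\label{sys}
\begin{aligned}
z_x&=F(z,T):=(p,\;T\psi,\;\chi,\;\psi^2p+Tq), & T_t&=\psi p,\\
z_t&=G(z,S):=(q,\;\chi,\;S\psi,\;\psi^2q+Sp), & S_x&=\psi q .
\end{aligned}
\end{equation}

Now let $\psi=\Psi(kx+\omega t)$ be nonconstant. Then $k\omega\ne0$ by Eq.\eqref{bil}. Using the symmetry $(x,t)\to(\kappa x,t/\kappa)$ and rescaling the argument, we can write $\psi=\Psi(\xi)$ with $\xi=x+\sigma t$, where $\sigma$ is the sign of $k\omega$. On an interval where $\Psi$ is finite we have $\sigma T'=\Psi\Psi'$, so $T=\sigma(\Psi^2+c)/2$ for a constant $c$. Therefore
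\begin{equation}\label{ode}
\Psi''=\tfrac{\sigma}{2}(\Psi^3+c\Psi),\qquad 4\Psi'^2=\sigma(\Psi^4+2c\Psi^2+1).
\end{equation}
Conversely, Eqs.\eqref{ode} imply Eq.\eqref{bil}. The second equation is unchanged by $\Psi\to1/\Psi$, so $c$ does not change across poles either. The first equation then determines $\Psi$ from its initial values. There are four cases. In Cases 1 and 3 we write $c=-(m+1/m)/2$ with $0<m<1$.

Case 1: $\sigma=-1$. A nonconstant solution requires $c<-1$, and
\begin{equation}\label{c1}
\Psi=\frac1{\sqrt m}\DN\Big(\frac{\xi}{2\sqrt m},\sqrt{1-m^2}\Big).
\end{equation}
Here $u$ is bounded.

Case 2: $\sigma=1$, $c=-1$. We get the singular soliton
\begin{equation}\label{c2}
\Psi=\tanh(\xi/2).
\end{equation}

Case 3: $\sigma=1$, $c<-1$. We get
\begin{equation}\label{c3}
\Psi=\sqrt m\,\SN\Big(\frac{\xi}{2\sqrt m},m\Big).
\end{equation}
This is a chain of positive singularities with spacing $L=4\sqrt m\,K(m)$.

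Case 4: $\sigma=1$, $c>-1$. We get
\begin{equation}\label{c4}
\Psi=\tan(\varphi/2),\qquad \varphi'=\sqrt{1-\tfrac{1-c}{2}\sin^2\varphi}.
\end{equation}
Now $\Psi$ runs periodically around the circle, so positive and negative singularities alternate. We have proved the following.

\medskip
\textbf{Theorem 1}: \emph{Up to the scaling above, translations, and the maps $\Psi\to\pm\Psi^{\pm1}$, the nonconstant resolved traveling waves are exactly \eqref{c1}--\eqref{c4}.}
\medskip

\textbf{Remark 1}: The profiles are those of \cite{liu}, and $c$ is the constant used there. Cases 1--4 correspond respectively to formulas (16); (7), (8); (11), (13); and (9), (14), (17) of that paper, up to misprints in (14) and (16). Theorem 1 only adds that a resolved wave cannot switch to another profile at a singularity.

\section{Cauchy problem for singular solutions}

Fix $\mu,\nu>0$ with $4\mu\nu=1$, and introduce space $y$ and time $s$ by
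\[
x=\mu(y+s),\qquad t=\nu(y-s).
\]
Then $\partial_y=\mu\partial_x+\nu\partial_t$ and $\partial_s=\mu\partial_x-\nu\partial_t$, and Eq.\eqref{sg} becomes $u_{ss}-u_{yy}+\sinh u=0$. For the singular waves,
\[
\xi=x+t=\gamma(y-vs),\qquad \gamma=\mu+\nu,\qquad v=(\nu-\mu)/\gamma .
\]
Every speed $v\in(-1,1)$ is obtained in this way. We write $W=(z,T,S)$. On each line $s=\mathrm{const}$ we have
\begin{equation}\label{slice}
z_y=\mu F+\nu G .
\end{equation}
Since $pq=\psi_y^2-\psi_s^2$ and $\psi_{ys}=(\mu^2T-\nu^2S)\psi$, the data $(\psi_0,\psi_1)=(\psi,\psi_s)|_{s=0}$ of a one-signed solution satisfy
\begin{equation}\label{adm}
\psi_0'^2-\psi_1^2=\tfrac14,\qquad \psi_1'=0\qquad\text{at each zero of }\psi_0 .
\end{equation}
We call smooth real data with this property \emph{admissible}. For data with poles, the same is required of $1/\psi$ at its zeros.

We need two elementary estimates. First, suppose that $A_t=B_x$ with $A,B\ge0$. Then $(\mu A+\nu B)_s=(\mu A-\nu B)_y$. The flux is dominated by the density, so
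\begin{equation}\label{cone}
\int_{|y|\le N-|s|}(\mu A+\nu B)(y,s)\,\dd y\le\int_{|y|\le N}(\mu A+\nu B)(y,0)\,\dd y .
\end{equation}
Second, suppose that $f_y=\nu g+g_1$ and $g_y=g_2$ on a unit interval $I$. Testing the first equation with a bump function bounds a weighted mean of $g$, and $g_2$ bounds its oscillation. Hence
\begin{equation}\label{bump}
\sup_I|g|\le C\int_I(|f|+|g_1|+|g_2|)\,\dd y .
\end{equation}

\textbf{Lemma 1}: \emph{If Eq.\eqref{slice} holds on a unit interval $I$, and $\psi,p,q,T,S$ have $L^2(I)$ norms at most $M$, then $\sup_I|z|\le C(M,v)$.}

\textbf{Proof}: From $\psi_y=\mu p+\nu q$ we see that $\psi$ is bounded. Then $\chi_y=\mu(\psi^2p+Tq)+\nu(\psi^2q+Sp)$ is bounded in $L^1(I)$. As $p_y=\nu\chi+\mu T\psi$, inequality \eqref{bump} bounds $\chi$. Now $p_y$ and $q_y=\mu\chi+\nu S\psi$ are bounded in $L^2(I)$, so $p$ and $q$ are bounded. \qed

\textbf{Theorem 2}: \emph{Any admissible data without poles determine a unique resolved solution on the whole plane. It is one-signed. Its singular set consists of disjoint smooth curves $y=y_j(s)$, $s\in\R$, with $|\dot y_j|<1$, one through each zero of $\psi_0$.}

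\textbf{Proof}: On $s=0$ put $p=(\psi_0'+\psi_1)/(2\mu)$ and $q=(\psi_0'-\psi_1)/(2\nu)$, and define $\chi$ by Eq.\eqref{con}. The zeros of $\psi_0$ are simple and $pq=1/4$ at them, so $\chi$ is smooth. At a zero, differentiation of Eq.\eqref{con} gives $\psi_0'\chi=qp_y+pq_y$, while $\psi_1'=0$ means $\mu p_y=\nu q_y$. Thus $p_y=\nu\chi$ and $q_y=\mu\chi$ there. It follows that
\[
T=\frac{p_y-\nu\chi}{\mu\psi_0},\qquad S=\frac{q_y-\mu\chi}{\nu\psi_0}
\]
are smooth. The first three components of Eq.\eqref{slice} hold by construction. The fourth follows on differentiating Eq.\eqref{con} and dividing by $\psi_0$.

With these data we solve
\begin{equation}\label{hyp}
z_x=F(z,T),\qquad S_x=\psi q,\qquad T_t=\psi p .
\end{equation}
This is a diagonal semilinear hyperbolic system with speeds $\pm1$. By the method of characteristics, it has a unique smooth solution in a trapezoid $|y|\le N-s$, $0\le s\le N-1$, for as long as $W$ stays bounded. A direct computation gives
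\[
F_zG+\psi p\,F_T=G_zF+\psi q\,G_S=(\chi,\ \psi^2p+Tq,\ \psi^2q+Sp,\ 3\psi pq+\psi^2\chi+TS\psi),
\]
where subscripts on $F,G$ denote Jacobians. Therefore $Y=z_t-G$ satisfies $Y_x=F_zY$. Since $Y=0$ initially by Eq.\eqref{slice}, all of Eqs.\eqref{sys} hold. The left side of Eq.\eqref{con} has zero $x$-derivative, so Eq.\eqref{con} persists. Hence $\psi$ solves Eq.\eqref{bil}.

By Eqs.\eqref{sys}, the functions
\[
A=(T+1)^2+q^2+\psi^2,\qquad B=(S+1)^2+p^2+\psi^2
\]
satisfy $A_t=B_x$. Inequality \eqref{cone} and Lemma 1 bound $z$ in the trapezoid. Integration of Eqs.\eqref{hyp} along characteristics then bounds $T$ and $S$. So the solution fills the trapezoid. We let $N\to\infty$, and treat $s<0$ by time reversal.

Near any point, a resolved solution or its reciprocal is finite and gives a solution of Eqs.\eqref{hyp}. Local uniqueness for that system and continuation in $s$ therefore show that two resolved solutions with the same data on an interval agree in the characteristic triangle over it. This applies to solutions with poles too.

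Finally, $\psi_y^2-\psi_s^2=1/4$ on the zero set. By the implicit function theorem, this closed set is locally a single graph $y=y_j(s)$ with $|\dot y_j|<1$. Such a graph cannot end, meet another, or escape to infinity in finite time. \qed

\section{Representations of solutions}

In this section $c\le-1$, and $\Psi$ is the wave \eqref{c2} or \eqref{c3}. Its values of $W$ and $z$ are
\[
W_*=(z_*,T_*,T_*),\qquad z_*=(\Psi,\Psi',\Psi',\Psi''),\qquad T_*=(\Psi^2+c)/2 .
\]
For $c<-1$, let $\Gamma$ be the closed curve traced by $(\Psi,\Psi')$. Since $\Psi'^2-\Psi\Psi''=(1-\Psi^4)/4>0$, it meets every ray from the origin once and transversally. For $c=-1$, let $\Gamma$ be the whole parabola $\eta=(1-h^2)/2$. It has the same property for every ray except the negative vertical axis. In both cases the points $(h,\eta)\in\Gamma$ satisfy
\begin{equation}\label{curve}
4\eta^2=h^4+2ch^2+1 .
\end{equation}

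Let $\mathcal C_c$ be the class of one-signed solutions on the plane. For $c=-1$ we require in addition that there be exactly one singular line $y_0(s)$, and we choose the sign of $\psi$ so that $\psi_y>0$ on it. At a zero of $\psi$, both $p$ and $q$ have the sign of $\psi_y$, because $pq=1/4$. Hence each $\psi\in\mathcal C_c$ has unique smooth representations
\begin{equation}\label{rep}
(\psi,p)=R\,(h,\eta),\qquad(\psi,q)=\tilde R\,(\tilde h,\tilde\eta),
\end{equation}
with $R,\tilde R>0$ and $(h,\eta),(\tilde h,\tilde\eta)\in\Gamma$. We put
\[
a=T-\frac{h^2+c}{2},\quad b=\frac{R-R^{-1}}2,\qquad
\tilde a=S-\frac{\tilde h^2+c}{2},\quad \tilde b=\frac{\tilde R-\tilde R^{-1}}2 .
\]
All four vanish on the wave. The key fact is an exact identity.

\medskip
\textbf{Lemma 2}: \emph{For every $\psi\in\mathcal C_c$,}
\begin{equation}\label{key}
(a^2)_t=(b^2)_x,\qquad (\tilde a^2)_x=(\tilde b^2)_t .
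\end{equation}

\textbf{Proof}: By continuity it suffices to work where $\psi\neq0$. Put $w=p/\psi=\eta/h$ and $f=h^2$. Locally $f$ is a smooth function of $w$ alone, so the form $f\,\dd w$ is closed. Eqs.\eqref{con}, \eqref{sys} and \eqref{curve} give
\[
w_x=T-w^2,\qquad w_t=\tfrac14(\psi^2-\psi^{-2}),\qquad w^2-\tfrac c2=\tfrac14(f+f^{-1}).
\]
Using $R^2=\psi^2/f$, we obtain
\begin{align*}
(T-\tfrac c2)^2-\tfrac14-fw_x&=(T-\tfrac c2)^2-f(T-\tfrac c2)+\tfrac14f^2=a^2,\\
p^2-\tfrac c2\psi^2-\tfrac12-fw_t&=\frac{\psi^2}{4f}+\frac{f}{4\psi^2}-\frac12=b^2 .
\end{align*}
Moreover,
\[
\partial_t(T-\tfrac c2)^2=(2T-c)\psi p=\partial_x(p^2-\tfrac c2\psi^2).
\]
Thus $a^2\dd x+b^2\dd t$ is a difference of closed forms. This is the first identity. The second follows by exchanging $x$ and $t$. \qed

\textbf{Remark 2}: The density $T^2$ is the usual quadratic KdV density. Completing it to a square with a Riccati variable is familiar from the work of Benguria and Loss on the Lieb--Thirring inequality \cite{ben}, and the extremal role of Lam\'e potentials in that inequality was found in \cite{fra}. Here the correction $f\,\dd w$ makes the density and the flux into squares simultaneously, and both are regular at the singularities.

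\textbf{Definition 3}: The \emph{defect} of $\psi\in\mathcal C_c$ at time $s$ is
\[
D=\int_\R\big[\mu(a^2+\tilde b^2)+\nu(b^2+\tilde a^2)\big]\,\dd y .
\]

It is finite, for instance, if the data agree with those of the wave outside a bounded interval. No smallness is assumed in the next theorem. Norms are taken in $y\in\R$.

\medskip
\textbf{Theorem 3}: \emph{Let $c\le-1$, and let $\psi\in\mathcal C_c$ have defect $D\le M<\infty$ at $s=0$. Then $D$ does not depend on $s$. There is a smooth phase $\Theta(y,s)$ such that, for all $s\in\R$,}
\begin{equation}\label{main}
\|W-W_*(\Theta)\|_{L^2}^2+\|z-z_*(\Theta)\|_{H^1}^2+\|\Theta_y-\gamma\|_{L^2}^2\le CD ,
\end{equation}
\emph{where $C$ depends only on $c$, $v$ and $M$. If $c=-1$, then $\Theta=\gamma(y-y_0(s))$ and $|\dot y_0-v|^2\le CD$. If $c<-1$, the singular lines form a sequence $y_j$, $j\in\mathbb Z$, and}
\begin{equation}\label{chain}
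\sum_{j}\Big(\big|y_{j+1}-y_j-L/\gamma\big|^2+|\dot y_j-v|^2\Big)\le CD .
\end{equation}
\emph{In particular, $D=0$ if and only if $\psi=\Psi(\xi-\xi_0)$ for some $\xi_0$.}

\textbf{Proof}: Apply \eqref{cone} with $A=a^2+\tilde b^2$ and $B=b^2+\tilde a^2$, and let $N\to\infty$. This gives $D(s)\le D(0)$. Exchanging the two times gives equality.

Now fix $s$ and put $E=|a|+|b|+|\tilde a|+|\tilde b|$, so that $\|E\|_{L^2}^2\le CD$. By Eqs.\eqref{slice} and \eqref{con},
\[
p\psi_y-\psi p_y=\mu(p^2-T\psi^2)+\tfrac\nu4(1-\psi^4).
\]
Substitution of \eqref{rep} and \eqref{curve} yields
\begin{equation}\label{ang}
4(\eta h_y-h\eta_y)=\mu(1-h^4-4ah^2)+\nu(R^{-2}-R^2h^4).
\end{equation}
The quantities with tildes satisfy the same equation with $\mu$ and $\nu$ exchanged. Every estimate below that uses only Eq.\eqref{ang} applies to them as well.

\emph{Step 1: uniform bounds.} If $c<-1$, then $h^2\le m<1$. If $c=-1$, the left side of Eq.\eqref{ang} equals $2(1+h^2)h_y$. Since $R^{-2}\le2+4b^2$, we get
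\[
h_y\le C-\tfrac\mu2h^2+C(a^2+b^2).
\]
So there is a constant $h_1>0$ such that $h_y\le C(a^2+b^2)$ wherever $|h|\ge h_1$. Here $h$ has the sign of $y-y_0$. If $|h(y)|>h_1$, we integrate between $y$ and the nearest point in the direction of $y_0$ at which $|h|=h_1$. This gives $|h(y)|\le h_1+CM$.

Thus in both cases $(h,\eta)$ and $(\tilde h,\tilde\eta)$ stay in a compact subset of $\Gamma$. As $R\le1+2|b|$, and similarly for $\tilde R$, we have $|\psi|+|p|+|q|+|T|+|S|\le C(1+E)$. Lemma 1 gives $|z|\le C$ on the whole line. Eq.\eqref{con} then bounds $|(\psi,p)|$ and $|(\psi,q)|$ from below. Hence
\begin{equation}\label{Rb}
C^{-1}\le R,\tilde R\le C,\qquad |R-1|+|\tilde R-1|\le CE .
\end{equation}

\emph{Step 2: the phase when $c<-1$.} Choose smooth functions $\theta,\tilde\theta$ on the plane with $(h,\eta)=(\Psi,\Psi')(\theta)$ and $(\tilde h,\tilde\eta)=(\Psi,\Psi')(\tilde\theta)$. Each is determined up to a multiple of $2L$. The left side of Eq.\eqref{ang} is $(1-h^4)\theta_y$, so by \eqref{Rb}
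\begin{equation}\label{th}
\theta_y=\gamma+O(E),\qquad\tilde\theta_y=\gamma+O(E).
\end{equation}
As $E\in L^2$, it follows that $\theta\to\pm\infty$ when $y\to\pm\infty$. The zeros of $\psi$ are the points where $\theta\in L\mathbb Z$, and at these points $\theta_y=\mu+\nu R^{-2}>0$. So $\theta$ takes each value $jL$ exactly once, at a point $y_j$. The same holds for $\tilde\theta$. Since $p$ and $q$ have the same sign at $y_0$, we can normalize $\tilde\theta(y_0)=0$, and then $\tilde\theta(y_j)=jL$ for all $j$.

Integrating \eqref{th} over $I_j=[y_j,y_{j+1}]$ gives
\[
\big|\gamma|I_j|-L\big|\le C|I_j|^{1/2}\|E\|_{L^2(I_j)} .
\]
Therefore $C^{-1}\le|I_j|\le C$, and summing the squares proves the first half of \eqref{chain}. The function $\theta-\tilde\theta$ vanishes at both ends of each $I_j$, and its derivative is $O(E)$. Poincar\'e's inequality gives $\|\theta-\tilde\theta\|_{L^2}\le C\|E\|_{L^2}$. With $\Theta=\theta$ we conclude that
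\begin{equation}\label{close}
\begin{split}
&\|(h,\eta)-(\Psi,\Psi')(\Theta)\|_{L^2}+\|(\tilde h,\tilde\eta)-(\Psi,\Psi')(\Theta)\|_{L^2}\\
&\qquad+\|\Theta_y-\gamma\|_{L^2}\le C\|E\|_{L^2}.
\end{split}
\end{equation}

\emph{Step 3: the phase when $c=-1$.} Eq.\eqref{ang} and Step 1 give $h_y=\frac\gamma2(1-h^2)+O(E)$. Put $\Theta=\gamma(y-y_0)$ and $H=\tanh(\Theta/2)$. Then
\[
(h-H)_y=-\tfrac\gamma2(h+H)(h-H)+O(E),\qquad(h-H)(y_0)=0 .
\]
For $y>y_0$ we have $h+H\ge H$, and hence
\begin{align*}
|h-H|(y)&\le C\int_{y_0}^y\frac{\cosh(\Theta(y')/2)}{\cosh(\Theta(y)/2)}E(y')\,\dd y'\\
&\le 2C\int_{y_0}^ye^{-\gamma(y-y')/2}E(y')\,\dd y' .
\end{align*}
The region $y<y_0$ is symmetric. Young's inequality gives $\|h-H\|_{L^2}\le C\|E\|_{L^2}$, and likewise for $\tilde h$. So \eqref{close} holds in this case too.

\emph{Step 4: the remaining estimates.} Write $\delta W=W-W_*(\Theta)$, with the same notation for components, and put
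\[
g=|\delta\psi|+|\delta p|+|\delta q|+|\delta T|+|\delta S|+|\Theta_y-\gamma| .
\]
By \eqref{rep}, \eqref{Rb}, \eqref{close} and the definitions of $a,\tilde a$, we have $\|g\|_{L^2}^2\le CD$. The wave satisfies $z_*'=F(z_*,T_*)=G(z_*,T_*)$. We subtract this from Eq.\eqref{slice}. Since $z$ and $W_*$ are bounded, and $F,G$ are affine in $T,S$, we find
\[
(\delta\psi)_y=O(g),\qquad(\delta\chi)_y=O(g),
\]
\[
(\delta p)_y=\nu\,\delta\chi+O(g),\qquad(\delta q)_y=\mu\,\delta\chi+O(g).
\]
Applying \eqref{bump} on unit intervals and summing the squares, we get $\|\delta\chi\|_{L^2}\le C\|g\|_{L^2}$. Consequently
\begin{equation}\label{H1}
\|\delta z\|_{H^1}\le C\|g\|_{L^2},
\end{equation}
which proves \eqref{main}. On a singular line, $|\psi_y|\ge1/2$ and
\[
\dot y_j-v=-\frac{\psi_s}{\psi_y}-v=\frac{\delta q-\delta p}{2\gamma\psi_y}.
\]
The points $y_j$ are uniformly separated, so \eqref{H1} and Sobolev's inequality give the velocity bounds.

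If $D=0$, then \eqref{main} gives $p=q$ everywhere. So $\psi$ is a function of $x+t$, and at $s=0$ it equals $\Psi(\gamma y-\xi_0)$ for some $\xi_0$. The converse is clear. \qed

\section{Qualitative analysis}

For $c\le-1$ we measure the distance from a one-signed solution to the wave by
\[
\rho(s)^2=\inf_\Theta\int_\R\Big(|W-W_*(\Theta)|^2+|\Theta_y-\gamma|^2\Big)\dd y ,
\]
where $\Theta$ ranges over smooth functions of $y$. This distance controls $\psi$ and its derivatives up to order two, and it allows the singularities to move. By the construction in Theorem 2, $\rho(0)\to0$ for admissible perturbations that are supported in a fixed interval and tend to zero in $C^\infty$. For $c>-1$ the wave has poles, so we measure perturbations in the angle $\arctan\psi\in\R/\pi\mathbb Z$.

\medskip
\textbf{Theorem 4}: \emph{Consider a singular traveling wave with constant $c$ and speed $v\in(-1,1)$.}

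\emph{(i) If $c\le-1$, the wave is stable. There are $\epsilon_0,C>0$ such that, for all admissible data without poles and with $\rho(0)\le\epsilon_0$, the solution is global and}
\[
\sup_{s\in\R}\rho(s)\le C\rho(0).
\]
\emph{All conclusions of Theorem 3 hold, with $D\le C\rho(0)^2$.}

\emph{(ii) If $c>-1$, the wave is unstable. There is $\beta>0$ such that, for every large $s_*$, there are admissible data with the following properties. They differ from the data of the wave only on a bounded interval, and by $O(\sqrt{s_*}\,e^{-\beta s_*})$ in every Sobolev norm. In the characteristic triangle below some point $(y_*,s_*)$ they determine a unique resolved solution, in which a positive and a negative singular line meet at that point. In particular, no resolved solution with these data exists beyond time $s_*$.}

\textbf{Proof of (i)}: The solution is global by Theorem 2. Take $\rho'\in(\rho(0),2\epsilon_0)$, and a phase $\Theta$ at $s=0$ for which the integral defining $\rho$ is at most $\rho'^2$. Lemma 1 bounds $z$. The derivation of \eqref{H1} uses only this bound, so $\sup|\delta z|\le C\rho'$.

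Suppose $c=-1$. Since $\Theta\to\pm\infty$ as $y\to\pm\infty$, the function $\psi$ changes sign. At each of its zeros $\Psi(\Theta)$ is small, so $p$ and $q$ are close to $1/2$, and $\psi_y>0$. Hence there is exactly one zero. Thus $\psi\in\mathcal C_c$ for every $c\le-1$, provided $\epsilon_0$ is small.

The points $(\psi,p)$ and $(\psi,q)$ lie within $C\rho'$ of $(\Psi,\Psi')(\Theta)$, which ranges over a bounded part of $\Gamma$. Near that part, $R$ and $h$ are Lipschitz functions of $(\psi,p)$, and similarly for $\tilde R,\tilde h$. Therefore $E\le C|\delta W|$ and $D\le C\rho'^2$. We let $\rho'\to\rho(0)$ and apply Theorem 3. \qed

\textbf{Proof of (ii)}: Let $\Psi$ be the wave \eqref{c4}. Put $\lambda=\sqrt{(1+c)/2}$ and $\varepsilon=e^{\lambda(x-t-\tau_0)}$, where $\tau_0$ is a constant. We claim that
\begin{equation}\label{uns}
\psi^\sharp=\frac{N_1}{N_2},\qquad N_1=\Psi(\xi)+\varepsilon,\qquad N_2=1+\varepsilon\Psi(\xi),
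\end{equation}
is a resolved solution in the half-plane $\varepsilon<1$. It is a degenerate member of the family given by Lamb's separation of variables \cite{lam}, but we verify it directly.

Write $Q(N)=NN_{xt}-N_xN_t$. Eqs.\eqref{ode} give
\[
\Psi\Psi''-\Psi'^2=\tfrac14(\Psi^4-1),\qquad \Psi''-\lambda^2\Psi=\tfrac12\Psi(\Psi^2-1).
\]
Since $N_1^2-N_2^2=(\Psi^2-1)(1-\varepsilon^2)$, we find
\begin{align*}
4Q(N_1)&=(\Psi^2-1)(\Psi^2+1+2\varepsilon\Psi)=(\Psi^2-1)N_1^2+(N_1^2-N_2^2),\\
4Q(N_2)&=(\Psi^2-1)(\varepsilon^2\Psi^2+\varepsilon^2+2\varepsilon\Psi)=(\Psi^2-1)N_2^2-(N_1^2-N_2^2).
\end{align*}
Hence
\[
\partial_x\partial_t\ln|\psi^\sharp|=\frac{Q(N_1)}{N_1^2}-\frac{Q(N_2)}{N_2^2}=\frac14\Big(\frac{N_1^2}{N_2^2}-\frac{N_2^2}{N_1^2}\Big),
\]
which is Eq.\eqref{bil}. For $\varepsilon<1$ the map $\Psi\mapsto\psi^\sharp$ is a diffeomorphism of the circle, so $\psi^\sharp$ is smooth, and the claim follows by continuity.

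Given $s_*$, choose $y_*$ so that $\Psi(\xi)=-1$ at the point $P=(y_*,s_*)$. Choose $\tau_0$ so that $\varepsilon=1$ at $P$. Then
\[
\varepsilon=\exp\big(\lambda\gamma\,[\,s-s_*-v(y-y_*)\,]\big).
\]
In the triangle $|y-y_*|\le s_*-s$, $0\le s<s_*$, we have $\varepsilon\le e^{-\beta(s_*-s)}<1$, with $\beta=\lambda\gamma(1-|v|)$. On the base of the triangle, and within a fixed distance of it, $\arctan\psi^\sharp-\arctan\Psi$ and each of its derivatives are $O(e^{-\beta s_*})$.

On each side of the base, within two periods of $\Psi$, choose an interval of fixed length on which $1/2\le\Psi\le2$. Take the data of $\psi^\sharp$ between these two intervals and the data of the wave outside them. On the intervals themselves, interpolate with a fixed cutoff function. For large $s_*$ the interpolation creates no zero or pole. So the data are admissible, and the perturbation has the stated size. By the uniqueness in the proof of Theorem 2, the solution in the triangle is $\psi^\sharp$.

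The zeros of $\psi^\sharp$ are given by $\Psi(\xi)=-\varepsilon$, and its poles by $\Psi(\xi)=-1/\varepsilon$. As $\varepsilon\to1$, one curve of each kind tends to $P$. Both curves have speed less than $1$, so they lie in the triangle. Thus $\psi^\sharp$ has no continuous extension to $P$. \qed

\textbf{Remark 3}: The formal-periodic solutions of \cite{liu} therefore split into two classes. Those with $c<-1$ are realizable in a strong sense: they are global solutions, and by \eqref{chain} the spacings and velocities of the whole infinite chain remain close to their unperturbed values for all time. Those with $c>-1$, including $u=\ln\tan^2(\xi/2)$, are destroyed by arbitrarily small localized perturbations.

\section{Conclusions}

The Cauchy problem for Sinh-Gordon equation is globally solvable through any number of singularities of one sign. The identities \eqref{key} make the classification of one-signed singular waves quantitative: zero defect gives exactly the waves, and finite defect keeps a solution within distance $C\sqrt D$ of a modulated wave for all time. A singular traveling wave is stable for $c\le-1$ and unstable for $c>-1$. Together with the result of \cite{sun} on subharmonic perturbations of bounded waves, this assigns a stability type to every family in Liu's list. We have not addressed asymptotic stability, or the continuation of general solutions through collisions of opposite singularities.

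\end{document}
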